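\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\dO}{d_\Omega}
\DeclareMathOperator{\pv}{p.v.}
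\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\allowdisplaybreaks
\title[Optimal higher boundary regularity for operators with vanishing horizon]{Optimal higher boundary regularity for non-local operators with vanishing horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47G20, 35B65, 35R09}
\keywords{Nonlocal, boundary regularity, vanishing horizon, visibility constraint, Mellin transform, Dini domain}

\begin{abstract}
We determine the optimal regularity of $u/\dO^{2s-1}$ for solutions $u$ to the Dirichlet problem for a symmetric non-local operator whose horizon is $\sigma$ times the distance $\dO$ to the boundary. For bounded right-hand sides in $C^{1,1}$ domains, the quotient is log-Lipschitz, and in dimension at least two it is no better. For smooth data and $\sigma<1$, we identify the exact H\"older threshold, which is finite. We also prove boundary regularity in $C^{1,\mathrm{Dini}}$ domains for a general class of kernels that are allowed to vanish.
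\end{abstract}

\maketitle

\section{Introduction}
The $H^s$ seminorm on a bounded Lipschitz domain $\Omega\subset\R^d$ is controlled by pairs of points that are close to each other compared with their distance $\dO$ to the boundary. More precisely, Dyda \cite{Dyd06} showed that for every $\sigma\in(0,1]$
\begin{equation}\label{eq:Dyda}
[u]^2_{H^s(\Omega)}\le c\int_\Omega\int_{B_{\sigma\dO(x)}(x)}\frac{(u(x)-u(y))^2}{|x-y|^{d+2s}}\intd y\intd x .
\end{equation}
The form on the right-hand side gives rise to the operator
\begin{gather*}
\cL_{\Omega,\sigma}u(x)=\pv\int_\Omega\frac{u(x)-u(y)}{|x-y|^{d+2s}}\,\cB_{\Omega,\sigma}(x,y)\intd y,\\
\cB_{\Omega,\sigma}(x,y)=\tfrac12\ind_{\{|x-y|<\sigma\dO(x)\}}+\tfrac12\ind_{\{|x-y|<\sigma\dO(y)\}} .
\end{gather*}
For $s\in(1/2,1)$, we study the Dirichlet problem
\begin{equation}\label{eq:DP}
\begin{aligned}
\cL_{\Omega,\sigma}u&=f\quad\text{in }\Omega,\\
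u&=0\quad\text{on }\partial\Omega .
\end{aligned}
\end{equation}
For $C^{1,1}$ domains and $f\in L^\infty(\Omega)$, Svinger \cite{Svi25} proved that $u\in C^{2s-1}(\overline\Omega)$ and that $u/\dO^{2s-1}\in C^\alpha(\overline\Omega)$ for some unspecified $\alpha>0$. He posed two problems. The first is to find the optimal regularity of the quotient. The second is to extend both results to a class of possibly vanishing kernels that contains $\cL_{\Omega,\sigma}$ and the operator with visibility constraint from \cite{KW22}. This paper addresses both.

\subsection{Main Results}
Under the assumptions of \cite{Svi25}, the optimal result is the following.

\begin{Theorem}\label{Thm:LogLip}
Let $\Omega\subset\R^d$ be a bounded $C^{1,1}$ domain, $s\in(1/2,1)$, and $\sigma\in(0,1]$. Given $f\in L^\infty(\Omega)$, let $u\in H^s_0(\Omega)$ be the weak solution to \eqref{eq:DP} and set $v=u/\dO^{2s-1}$. Then $\|v\|_{L^\infty(\Omega)}\le c\|f\|_{L^\infty(\Omega)}$ and
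\begin{equation}\label{eq:LogLip}
|v(x)-v(y)|\le c\,\|f\|_{L^\infty(\Omega)}\,|x-y|\log\Big(2+\frac1{|x-y|}\Big)\qquad(x,y\in\Omega),
\end{equation}
where $c=c(\Omega,d,s,\sigma)$. In particular, $v\in C^\alpha(\overline\Omega)$ for every $\alpha<1$.

If $d=1$, the logarithm can be omitted. If $d\ge2$, then for all $\Omega,s,\sigma$ as above there is $f\in L^\infty(\Omega)$ such that
\begin{equation}\label{eq:LogSharp}
\limsup_{|x-y|\to0}\frac{|v(x)-v(y)|}{|x-y|\,\big|\log|x-y|\big|}>0 .
\end{equation}
\end{Theorem}

For smoother data, the answer depends on $\sigma$. If $\sigma<1$, scaling gives $\cL_{\R^d_+,\sigma}x_d^p=a(p)x_d^{p-2s}$ for all $p\in\C$, with an entire function $a$ (see \eqref{eq:Symbol}). We set
\begin{equation}\label{eq:AlphaStar}
\alpha_*=\alpha_*(d,s,\sigma)=\min\{\re p-(2s-1)\colon a(p)=0,\ \re p>2s-1\}
\end{equation}
and write $\Omega_\rho=\{x\in\Omega\colon\dO(x)<\rho\}$.

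\begin{Theorem}\label{Thm:Smooth}
Let $\Omega\subset\R^d$ be a bounded $C^\infty$ domain, $s\in(1/2,1)$, and $\sigma\in(0,1)$. Then $1<\alpha_*<\infty$, and the weak solution $u$ to \eqref{eq:DP} has the following properties.
\begin{enumerate}
\item[(i)] For every $\alpha\in(1,\alpha_*)\setminus\N$ there are $\rho,c>0$, depending on $\Omega,d,s,\sigma,\alpha$, such that
\[
\big\|u/\dO^{2s-1}\big\|_{C^\alpha(\overline{\Omega_\rho})}\le c\,\|f\|_{C^{\alpha-1}(\overline\Omega)} .
\]
\item[(ii)] There is $f\in C^\infty(\overline\Omega)$ such that $u/\dO^{2s-1}\notin C^\alpha(\overline{\Omega_\rho})$ for all $\alpha>\alpha_*$ and $\rho>0$.
\end{enumerate}
\end{Theorem}

The third result concerns rougher domains and the general operators
\begin{equation}\label{eq:GeneralOp}
\cL u(x)=\pv\int_\Omega(u(x)-u(y))\cK(x,y)\intd y,\qquad\cK(x,y)=\frac{\cB(x,y)}{|x-y|^{d+2s}} .
\end{equation}
We require $\cB$ to be close, on average, to a scale invariant half-space kernel that does not increase along rays (Definition \ref{Def:Admissible}).

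\begin{Theorem}\label{Thm:Dini}
Let $s\in(1/2,1)$ and let $\omega$ be a Dini modulus such that $\omega(t)/t^{\alpha_0}$ is non-increasing for some $\alpha_0\in(0,1)$. Let $\Omega$ be a bounded $C^{1,\omega}$ domain and let $\cB$ be $(\omega,0)$-admissible. If $u\in H^s_0(\Omega)$ is a weak solution to $\cL u=f$ with $|f|\le F\omega(\dO)/\dO$, then $\|u\|_{C^{2s-1}(\overline\Omega)}\le cF$, and $v=u/\dO^{2s-1}$ satisfies
\[
|v(x)-v(y)|\le cF\int_0^{|x-y|}\frac{\omega(t)}t\intd t\qquad(x,y\in\Omega),
\]
where $c=c(\Omega,d,s,\omega,\cB)$.
\end{Theorem}

\begin{Remark}
Let us comment on the scope of these statements.
\begin{itemize}
\item By Lemma \ref{Lem:Examples}, Theorem \ref{Thm:Dini} applies to $\cL_{\Omega,\sigma}$ for all $\sigma\in(0,1]$. It also applies to the regional fractional Laplacian ($\cB\equiv1$) and to the operator with visibility constraint ($\cB(x,y)=\ind_{\{[x,y]\subset\Omega\}}$).
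\item For bounded $f$ and a $C^{1,\gamma}$ domain with $\gamma\in(0,1)$, it gives $v\in C^\gamma(\overline\Omega)$.
\item It covers bounded $f$ in every bounded $C^{1,\mathrm{Dini}}$ domain. Indeed, any Dini modulus $\omega_0$ is dominated on $(0,1]$ by $\omega(t)=\int_1^\infty\omega_0(\min\{tr,1\})r^{-3/2}\intd r$, which satisfies the assumptions with $\alpha_0=1/2$.
\item We have $\alpha_*>2s/|\log(1-\sigma)|-s+\frac12$ by Proposition \ref{Prop:Symbol}. Hence $\alpha_*\to\infty$ as $\sigma\to0$.
\end{itemize}
\end{Remark}

Two questions are not settled here. We do not prove an analogue of Theorem \ref{Thm:Smooth} for $\sigma=1$, where points near the boundary interact with points at which $\dO$ is not smooth. Nor do we treat the endpoint $\alpha=\alpha_*$.

\subsection{Related literature}
The closest work is \cite{Svi25}, and we know of no other boundary regularity result for $\cL_{\Omega,\sigma}$. Its exponent $\alpha$ comes from an oscillation decay argument in the style of \cite{AFR23}, which gives no information on its size.

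More is known for the regional fractional Laplacian, the generator of the censored stable process \cite{BBC03}. Fall \cite{Fal22} proved $u/\dO^{2s-1}\in C^{\min\{\gamma,1-d/p\}}$ for $C^{1,\gamma}$ domains and $f\in L^p$, $p>d$. So for this particular operator, the H\"older case of Theorem \ref{Thm:Dini} is essentially due to him. Fall and Ros-Oton \cite{FR22} found a finite regularity threshold for smooth data, and Theorem \ref{Thm:Smooth} is the counterpart of their result. Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW25} showed that Liouville theorems for homogeneous operators on the half-line are governed by the complex zeros of the Mellin symbol, and applied this to the non-local Neumann problem. We use their principle and give a direct proof of the case we need.

Dini conditions on the boundary appear for other non-local operators in \cite{Gru24,CS25,GR26}. Comparing a kernel with a half-space model, instead of flattening the boundary, is an idea of Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV24,CKSV26}. The latter paper also builds barriers from a regularized distance \cite{Lie85}. Their kernels are positive and their comparison is pointwise, which excludes the indicator functions considered here.

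\subsection{Strategy of the proof}
The first main ingredient is a zero-free strip for $a$. If the half-space kernel does not increase along rays and $s-\frac12<\re p\le2s$, then $-\im a(p)$ is the sine transform of a monotone function. Such transforms have a sign, a classical observation (see \cite{Pol18}). This yields a Liouville theorem for every growth rate below $2s$.

The second ingredient is that $\cB_{\Omega,\sigma}(x,\cdot)$ occupies only a small fraction of large annuli, even for $\sigma=1$ if $d\ge2$. Hence the operator acts on functions growing faster than $|x|^{2s}$, and the Liouville theorem extends beyond this rate. The solutions $x_ix_d^{2s-1}$, $i<d$, appear exactly at the rate $2s$, and they produce the logarithm in \eqref{eq:LogLip}. The same geometric fact shows that, in $C^{1,1}$ domains, the operator maps the power $2s-1$ of a regularized distance to a bounded function.

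All three theorems then follow from one blow-up argument, apart from the case $d=1$ of Theorem \ref{Thm:LogLip}, which we treat directly. The blow-up scheme is that of Ros-Oton and Serra \cite{RS16}, with polynomial right-hand sides as in \cite{AR20}.

\subsection{Outline}
Section \ref{sec:Prelim} introduces the class of kernels and studies $a$. In Section \ref{sec:Barriers}, we apply the operator to powers of the distance, and in Section \ref{sec:Hoelder}, we deduce a preliminary H\"older estimate. Section \ref{sec:Liouville} contains the Liouville theorem. The regularity statements are proved in Section \ref{sec:Higher}, and their optimality in Section \ref{sec:Optimal}. The geometric lemmas are collected in the appendix.

\section{Preliminaries}\label{sec:Prelim}
Throughout, $s\in(1/2,1)$,
\[
\beta:=2s-1,\qquad p_0:=\tfrac34\beta,\qquad A_R(x):=B_{2R}(x)\setminus B_R(x).
\]
We write $x=(x',x_d)$. The space of polynomials of degree at most $k$ is $\cP_k$, and $\cP_{-1}=\{0\}$. Functions and kernels on a domain are extended by zero. We define $(-\Delta)^s$ without normalizing constant, and $L_\eta$ is the operator with kernel $|x-y|^{-d-2s}\ind_{\{|x-y|<\eta\}}$. Constants $c$ may depend on $d$, $s$, the domain, the kernel and the exponents involved, but not on the points and radii under consideration.

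A \emph{Dini modulus} is a non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ such that $\omega(t)/t$ is non-increasing and integrable on $(0,1)$. A bounded $C^1$ domain is $C^{1,\omega}$ if its inner unit normal satisfies $|\nu(z)-\nu(\bar z)|\le c\,\omega(|z-\bar z|)$. For $z\in\partial\Omega$, we set
\[
\ell_z(y)=((y-z)\cdot\nu(z))_+ .
\]
By Lemma \ref{Lem:Distance}, there is $\delta\in C^\infty(\Omega)$ with $\delta\asymp\dO$ and
\begin{alignat}{2}
|\dO-\ell_z|+|\delta-\ell_z|&\le cR\,\omega(R)&\qquad&\text{in }B_R(z),\quad z\in\partial\Omega,\ R>0,\label{eq:Flat}\\
|\nabla^j(\delta-\ell_z)|&\le c\rho^{1-j}\omega(\rho)&&\text{in }B_{\rho/2}(x),\quad j=0,1,2,\label{eq:Delta}
\end{alignat}
where, in \eqref{eq:Delta}, $x\in\Omega$, $\rho=\dO(x)$ and $z$ is a boundary point nearest to $x$.

If $D$ is a domain, $p\in(0,1]$ and $|w|+d_D|\nabla w|\le d_D^p$, then distinguishing whether $|x-y|\le d_D(x)/2$ gives
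\begin{equation}\label{eq:Elementary}
|w(x)-w(y)|\le c\min\{|x-y|^p,\ d_D(x)^{p-1}|x-y|\}.
\end{equation}

\subsection{Admissible kernels}
A \emph{model kernel} is a symmetric Borel function $\cB_0\colon\R^d_+\times\R^d_+\to[0,1]$ with the following properties.
\begin{itemize}
\item It is invariant under dilations and under the isometries of $\R^d_+$.
\item There is $\kappa\in(0,1/2]$ such that $\cB_0(x,y)=1$ for $|x-y|<\kappa x_d$.
\item For each $\theta\in S^{d-1}$, the function $t\mapsto\cB_0(e_d,e_d+t\theta)$ is non-increasing on $(0,\infty)$.
\end{itemize}
For $z\in\partial\Omega$, let $\cB_z$ be the copy of $\cB_0$ on the half-space $\{\ell_z>0\}$. We define $\cK_0,\cK_z,\cL_0,\cL_z$ as in \eqref{eq:GeneralOp}.

\begin{Definition}\label{Def:Admissible}
Let $\Omega$ be a bounded $C^{1,\omega}$ domain and $\lambda\ge0$. A symmetric Borel function $\cB\colon\Omega\times\Omega\to[0,1]$ is \emph{$(\omega,\lambda)$-admissible} if there are a model kernel $\cB_0$ and $\Lambda>0$ such that $\cB(x,y)=1$ for $|x-y|<\kappa\dO(x)$ and
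\begin{align}
\int_{A_R(x)}\cB_z(x,y)\intd y&\le\Lambda R^d\Big(\frac{\dO(x)}R\Big)^\lambda,\label{eq:Thin}\\
\int_{A_R(x)}|\cB(x,y)-\cB_z(x,y)|\intd y&\le\Lambda R^d\,\omega(R)\Big(\frac{\dO(x)}R\Big)^\lambda\label{eq:Close}
\end{align}
for all $R>0$, all $x\in\Omega$ and all boundary points $z$ nearest to $x$.
\end{Definition}

The next lemma is proved in the appendix.

\begin{Lemma}\label{Lem:Examples}
Let $\Omega$ be a bounded $C^{1,\omega}$ domain.
\begin{enumerate}
\item[(i)] The kernels $\cB\equiv1$, $\cB(x,y)=\ind_{\{[x,y]\subset\Omega\}}$ and $\cB_{\Omega,1}$ are $(\omega,0)$-admissible.
\item[(ii)] If $\sigma<1$, then $\cB_{\Omega,\sigma}$ is $(\omega,\lambda)$-admissible for every $\lambda\ge0$.
\item[(iii)] If $d\ge2$ and $\omega(t)=t$, then $\cB_{\Omega,1}$ is $(\omega,1/2)$-admissible.
\end{enumerate}
The model kernel for $\cB_{\Omega,\sigma}$ is $\cB_{\R^d_+,\sigma}$.
\end{Lemma}

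From now on, $\cB$ is $(\omega,\lambda)$-admissible, and we assume that
\begin{equation}\label{eq:Standing}
\lambda>0,\quad\text{or}\quad\omega(t)/t^{\alpha_0}\text{ is non-increasing for some }\alpha_0\in(0,1).
\end{equation}
The letter $D$ stands for $\Omega$ or for $\R^d_+$. In the latter case, $\cL=\cL_0$ and $\delta=x_d$. Since $\Omega$ is bounded, \eqref{eq:Thin} also holds for $\cB$, with a larger constant. Summing over dyadic annuli, we get
\begin{equation}\label{eq:Tail}
\int_{\{|y-x|>r\}}|x-y|^q\cK(x,y)\intd y\le c\,d_D(x)^\lambda r^{q-2s-\lambda}\qquad(x\in D,\ r>0,\ q<2s+\lambda).
\end{equation}

\subsection{Weak solution concept}
Let
\[
\cE(u,\varphi)=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))\cK(x,y)\intd y\intd x .
\]
By \eqref{eq:Dyda} and the Hardy inequality $\|\varphi/\dO^s\|_{L^2(\Omega)}\le c[\varphi]_{H^s(\Omega)}$ for $\varphi\in H^s_0(\Omega)$ (see \cite{Dyd04}), $\cE$ is an equivalent scalar product on $H^s_0(\Omega)$.

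\begin{Definition}
Let $\dO^sf\in L^2(\Omega)$. We call $u\in H^s_0(\Omega)$ a \emph{weak solution} to $\cL u=f$ if $\cE(u,\varphi)=\int_\Omega f\varphi$ for all $\varphi\in H^s_0(\Omega)$.
\end{Definition}

The weak solution exists and is unique. Since $s>1/2$, every $f$ with $|f|\le c/\dO$ is allowed. We also note that
\begin{equation}\label{eq:Hs0}
|w|+\dO|\nabla w|\le c\,\dO^{p_0}\quad\Longrightarrow\quad w\in H^s_0(\Omega).
\end{equation}
Indeed, \eqref{eq:Elementary} gives $[w]^2_{H^s(\R^d)}\le c\int_\Omega\dO^{2p_0-2s}<\infty$, because $s-\frac12<p_0<s$. Moreover, $H^s_0(\Omega)$ consists of the functions in $H^s(\R^d)$ that vanish outside $\Omega$ (see \cite[Thm.~3.33]{McL00}).

For local arguments, we use distributional solutions. Let $|w|\le c(1+|x|)^q$ with $q<2s+\lambda$, let $U\subset D$ be open and $g\in L^\infty_{loc}(U)$. Then $\cL w=g$ in $U$ means that $\int w\,\cL\varphi=\int g\varphi$ for all $\varphi\in C_c^\infty(U)$. By the symmetry of $\cK$, if $\eta<\kappa d_D$ on the support of $\varphi$, then
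\begin{equation}\label{eq:Distributional}
\int w\,\cL\varphi=\int w\,L_\eta\varphi+\int\varphi(x)\int_{\{|y-x|>\eta\}}(w(x)-w(y))\cK(x,y)\intd y\intd x ,
\end{equation}
and the integrals converge by \eqref{eq:Tail}. Bounded weak solutions and pointwise $C^2$ solutions are distributional solutions. Conversely, a distributional solution $w\in C^1(U)$ satisfies $\cE(w,\varphi)=\int g\varphi$ for all Lipschitz $\varphi$ with compact support in $U$.

\subsection{Interior regularity}
As $2s>1$, the interior estimates for the fractional Laplacian (see \cite[Sec.~2.4]{FR24}) imply
\begin{equation}\label{eq:FracLap}
\|w\|_{C^{1+\mu}(B_{1/2})}\le c\big(\|w\|_{L^\infty(\R^d)}+\|(-\Delta)^sw\|_{C^\mu(B_1)}\big)
\end{equation}
for non-integer $\mu>0$. The same holds for $\mu=0$, with $L^\infty(B_1)$ in place of $C^0(B_1)$.

\begin{Lemma}\label{Lem:Interior}
Let $x_0\in D$, $\rho=d_D(x_0)$, $0\le q<2s+\lambda$ and $Q\in\cP_k$. Assume that
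\[
|w(y)|\le M(1+|y-x_0|/\rho)^q\quad\text{in }D,\qquad|\cL w-Q|\le M\rho^{-2s}\quad\text{in }B_{\rho/2}(x_0).
\]
Then $w$ is $C^1$ near $x_0$, and $\rho|\nabla w(x_0)|+\rho^{2s}\|Q\|_{L^\infty(B_\rho(x_0))}\le cM$.
\end{Lemma}

\begin{proof}
We only use scale invariant properties of the kernel, so let $\rho=1$. Set $B=B_{\kappa/4}(x_0)$. Then $\cB=1$ on $B\times B$. Hence, in $B_{\kappa/8}(x_0)$,
\[
(-\Delta)^s(w\ind_B)(x)=\cL w(x)+w(x)\int_{B^c}\frac{1-\cB(x,y)}{|x-y|^{d+2s}}\intd y+\int_{B^c}w(y)\cK(x,y)\intd y ,
\]
which equals $Q+O(M)$ by \eqref{eq:Tail}. Thus $|\int Q\varphi|\le c(\varphi)M$ for each $\varphi\in C_c^\infty(B_{\kappa/8}(x_0))$. Since $\cP_k$ is finite dimensional, this bounds $Q$. Now apply \eqref{eq:FracLap} with $\mu=0$.
\end{proof}

\subsection{Calculations in half-space}
We rewrite the computation of \cite{BBC03,Svi25} in logarithmic variables. Let
\[
m(r)=\int_{\R^{d-1}}\frac{\cB_0\big(e_d,(|e^r-1|\zeta,e^r)\big)}{(1+|\zeta|^2)^{(d+2s)/2}}\intd\zeta,\qquad J(r)=\frac{m(r)}{|2\sinh(r/2)|^{1+2s}},
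\]
where $m(r)=\cB_0(1,e^r)$ if $d=1$. The symmetry and invariance of $\cB_0$ show that $m$ is even. For $r>0$, the second argument of $\cB_0$ equals $e_d+(e^r-1)(\zeta,1)$. Hence $m$ is non-increasing on $(0,\infty)$, and $0<m(0+)<\infty$.

Let $u(x)=w(\tau)$ with $\tau=\log x_d$ and $w\in C^2(\R)$. Substituting $y_d=x_de^r$ and $y'=x'+|y_d-x_d|\zeta$, we obtain
\begin{equation}\label{eq:OperatorA}
\cL_0u(x)=e^{-2s\tau}\cA w(\tau),\qquad\cA w(\tau)=\pv\int_\R(w(\tau)-w(\tau+r))e^{-\beta r/2}J(r)\intd r .
\end{equation}
Here we used that $\cB_0(x,\cdot)=1$ near $x$. This allows us to remove slabs $\{|y_d-x_d|<\epsilon x_d\}$ instead of balls in the principal value, and replacing these slabs by $\{|r|<\epsilon\}$ causes an error $O(\epsilon^{2-2s})$. By \eqref{eq:Tail},
\begin{equation}\label{eq:JMoments}
\int_{\{|r|>1\}}e^{(\xi-\beta/2)r}J(r)\intd r<\infty\qquad(0\le\xi<2s+\lambda).
\end{equation}
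Taking $w(\tau)=e^{p\tau}$ gives $\cL_0x_d^p=a(p)x_d^{p-2s}$, where
\begin{equation}\label{eq:Symbol}
a(p)=2\int_0^\infty\Big(\cosh\big(\tfrac\beta2r\big)-\cosh\big((p-\tfrac\beta2)r\big)\Big)J(r)\intd r .
\end{equation}
This function is holomorphic in the strip $\Sigma=\{-1-\lambda<\re p<2s+\lambda\}$, and $a(\beta-p)=a(p)$. From \eqref{eq:Symbol} we read off
\[
a>0\text{ on }(0,\beta),\qquad a(\beta)=0,\quad a'(\beta)<0,\qquad a<0\text{ on }(\beta,2s+\lambda).
\]
We call $q\in[\beta,2s+\lambda)$ \emph{subcritical} if $\beta$ is the only zero of $a$ with $\beta/2<\re p\le q$.

\begin{Proposition}\label{Prop:Symbol}
\begin{enumerate}
\item[(i)] On each closed vertical substrip of $\Sigma$, we have $\re a(p)\ge c|\im p|^{2s}$ for large $|\im p|$. In particular, if $q$ is subcritical, then so is $q+\epsilon$ for small $\epsilon>0$.
\item[(ii)] Every $q\in[\beta,2s)$ is subcritical. If $\lambda>0$, then so is $q=2s$.
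\item[(iii)] Let $\cB_0=\cB_{\R^d_+,\sigma}$ with $\sigma<1$. Then the minimum in \eqref{eq:AlphaStar} exists, and
\[
\alpha_*>\max\big\{1,\ 2s/|\log(1-\sigma)|-\beta/2\big\}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $p=\beta/2+\xi+i\eta$. By conjugation, we may assume $\eta>0$.

(i) We have $\re a(p)=a(\re p)+2\int_0^\infty\cosh(\xi r)(1-\cos\eta r)J(r)\intd r$. For large $\eta$, the interval $(0,1/\eta)$ contributes at least $c\eta^{2s}$ to the integral. So a closed substrip contains only finitely many zeros, which gives the second claim.

(ii) Let $0<\xi\le s+\frac12$, that is, $\beta/2<\re p\le2s$. The logarithmic derivative of the function $r\mapsto\sinh(\xi r)\sinh(r/2)^{-1-2s}$ is
\begin{equation}\label{eq:LogDerivative}
\xi\coth(\xi r)-(s+\tfrac12)\coth(r/2).
\end{equation}
It is negative, because $\xi\coth(\xi r)$ increases in $\xi$ and $\coth((s+\frac12)r)<\coth(r/2)$. Hence $g(r)=\sinh(\xi r)J(r)$ is non-increasing on $(0,\infty)$, and strictly decreasing where it is positive. Pairing consecutive half-periods of the sine, we obtain for $p\in\Sigma$
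\begin{equation}\label{eq:ImPart}
-\im a(p)=2\int_0^\infty g(r)\sin(\eta r)\intd r\ge2\int_0^{\pi/\eta}\big(g(r)-g(r+\tfrac\pi\eta)\big)\sin(\eta r)\intd r>0 .
\end{equation}

(iii) Here $m(r)=0$ for $r>r_\sigma:=|\log(1-\sigma)|$. So $\zeta\mapsto a(\beta/2+\zeta)$ is an even entire function of exponential type. If it had finitely many zeros, then by Hadamard's theorem it would be a polynomial times $e^{b\zeta}$, and evenness would force $b=0$. This is impossible, since by \eqref{eq:Symbol} it grows exponentially on the real axis. By (i) and evenness, the minimum in \eqref{eq:AlphaStar} therefore exists, and $\alpha_*>1$ by (ii). Finally, if $0<\xi\le2s/r_\sigma$ and $r\le r_\sigma$, then \eqref{eq:LogDerivative} is less than $\xi+\frac1r-\frac{2s+1}r\le0$. Thus \eqref{eq:ImPart} holds for these $\xi$ as well.
\end{proof}

\section{Barriers}\label{sec:Barriers}
For bounded $\phi\in C^2(\Omega)$, we have the product rule
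\begin{equation}\label{eq:Product}
\begin{aligned}
\cL(\phi\delta^\beta)(x)&=\phi(x)\cL\delta^\beta(x)+\nabla\phi(x)\cdot V(x)\\
&\quad-\int_\Omega\big(\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)\big)\delta^\beta(y)\cK(x,y)\intd y ,
\end{aligned}
\end{equation}
where $V(x)=\pv\int_\Omega(x-y)\delta^\beta(y)\cK(x,y)\intd y$. The main result of this section controls the first two terms and provides a supersolution.

\begin{Proposition}\label{Prop:Barrier}
For $p\in(0,\beta]$, we have
\begin{equation}\label{eq:Barrier}
|\cL\delta^p-a(p)\dO^{p-2s}|\le c\,\omega(\dO)\,\dO^{p-2s}\qquad\text{in }\Omega .
\end{equation}
In particular, $|\cL\delta^\beta|\le c\,\omega(\dO)/\dO$ in $\Omega$, and $\cL\delta^{p_0}\ge\frac12a(p_0)\dO^{p_0-2s}$ near $\partial\Omega$. If $\omega(t)=t$ and $\lambda=1/2$, then also
\begin{equation}\label{eq:Drift}
|V(x)-a(2s)\nu(z)|\le c|x-z|^{\beta/2}\qquad(x\in\Omega,\ z\in\partial\Omega).
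\end{equation}
\end{Proposition}

\begin{proof}
Let $x\in\Omega$, $\rho=\dO(x)$, let $z$ be a nearest boundary point, and set $\ell=\ell_z$. Since $\cL_z\ell^p(x)=a(p)\rho^{p-2s}$, we have to compare $\cL\delta^p(x)$ with $\cL_z\ell^p(x)$.

On $B_{\kappa\rho}(x)$, both kernels equal $|x-y|^{-d-2s}$, and \eqref{eq:Delta} gives
\begin{equation}\label{eq:Near}
|\nabla^j(\delta^p-\ell^p)|\le c\rho^{p-j}\omega(\rho)\qquad(j=0,1,2).
\end{equation}
So this ball contributes at most $c\rho^{p-2s}\omega(\rho)$ to the difference.

Now let $R\ge\kappa\rho$ and $h=(\rho/R)^\lambda$. Splitting at $\ell=hR$ and using \eqref{eq:Thin}, we get
\[
\int_{A_R(x)\cap\{\ell>0\}}\ell(y)^{p-1}\cB_z(x,y)\intd y\le cR^{d-1}(hR)^p+c(hR)^{p-1}R^dh\le cR^{d+p-1}h^p .
\]
On $A_R(x)\cap\{\ell>0\}$, \eqref{eq:Flat} gives $|\delta^p-\ell^p|\le\ell^{p-1}|\delta-\ell|\le cR\,\omega(R)\ell^{p-1}$. Together with \eqref{eq:Close} and the bound $\delta\le cR$ on $A_R(x)$, this yields
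\begin{equation}\label{eq:Annulus}
\int_{A_R(x)}|\delta^p(y)\cK(x,y)-\ell^p(y)\cK_z(x,y)|\intd y\le cR^{p-2s}\omega(R)(\rho/R)^{\lambda p}.
\end{equation}
By \eqref{eq:Near}, \eqref{eq:Thin} and \eqref{eq:Close}, the same bound holds with $\delta^p(x),\ell^p(x)$ in place of $\delta^p(y),\ell^p(y)$. We sum over $R=2^j\kappa\rho$, $j\ge0$. Since $p-2s\le-1$, assumption \eqref{eq:Standing} bounds the sum by a geometric series, and hence by $c\rho^{p-2s}\omega(\rho)$. This proves \eqref{eq:Barrier}.

For \eqref{eq:Drift}, it suffices to consider the nearest point $z$, because $\nu$ is Lipschitz. We have
\[
\pv\int(x-y)\ell^\beta(y)\cK_z(x,y)\intd y=a(2s)\nu(z).
\]
Indeed, the tangential components vanish by symmetry, and the normal component equals $\cL_z\ell^{2s}(x)-\rho\,\cL_z\ell^\beta(x)$. By \eqref{eq:Near}, \eqref{eq:Annulus} and \eqref{eq:Thin}, this integral differs from $V(x)$ by at most
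\[
c\rho+c\sum_{R\le\diam\Omega}R(\rho/R)^{\beta/2}+c\sum_{R>\diam\Omega}(\rho/R)^{1/2}\le c\rho^{\beta/2},
\]
where again $R=2^j\kappa\rho$.
\end{proof}

In smooth domains we can say more. We write $w=\mathcal O(\dO^N)$ if $w$ is smooth in some $\Omega_\rho$ and $|\nabla^jw|\le c_j\dO^{N-j}$ there for all $j\ge0$.

\begin{Lemma}\label{Lem:SmoothStructure}
Let $\Omega$ be a bounded $C^\infty$ domain and $\cL=\cL_{\Omega,\sigma}$ with $\sigma<1$. There is $\rho_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For $\phi\in C^\infty(\overline\Omega)$ and $p\in\C$, we have $\cL(\phi\dO^p)=\dO^{p-2s}\Psi_p[\phi]$ in $\Omega_{\rho_0}$. The function $\Psi_p[\phi](x)$ is smooth in $(x,p)\in\overline{\Omega_{\rho_0}}\times\C$, holomorphic in $p$, and equal to $a(p)\phi$ on $\partial\Omega$. In particular, $\cL(\phi\dO^\beta)\in C^\infty(\overline{\Omega_{\rho_0}})$.
\item[(ii)] If $w\in C^\infty(\Omega)$, then $\cL w\in C^\infty(\Omega_{\rho_0})$. If $w=\mathcal O(\dO^N)$, then $\cL w=\mathcal O(\dO^{N-2s})$.
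\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\bar d$ be the signed distance, which is smooth near $\partial\Omega$. For small $\rho_0$, $x\in\overline{\Omega_{\rho_0}}$ and $|h|\le2/(1-\sigma)$, we have $\bar d(x+\dO(x)h)=\dO(x)G(x,h)$ with the smooth function
\[
G(x,h)=1+\int_0^1\nabla\bar d(x+t\dO(x)h)\cdot h\intd t,\qquad|\nabla_hG|\le1 .
\]
For $\theta\in S^{d-1}$, the derivative of $t\mapsto t-\sigma G(x,t\theta)$ is at least $1-\sigma$. So this function has a unique zero $T_2(x,\theta)\in[\frac\sigma{1+\sigma},\frac\sigma{1-\sigma}]$, which is smooth on $\overline{\Omega_{\rho_0}}\times S^{d-1}$ by the implicit function theorem. With $T_1\equiv\sigma$, we obtain
\begin{equation}\label{eq:Polar}
\begin{aligned}
\dO(x)^{2s}\cL w(x)&=\frac12\int_{B_{\sigma/2}}\frac{2w(x)-w(x+\dO(x)h)-w(x-\dO(x)h)}{|h|^{d+2s}}\intd h\\
&\quad+\frac12\sum_{i=1}^2\int_{S^{d-1}}\int_{\sigma/2}^{T_i(x,\theta)}\frac{w(x)-w(x+t\dO(x)\theta)}{t^{1+2s}}\intd t\intd\theta .
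\end{aligned}
\end{equation}
On the domains of integration, $1-\sigma\le G\le(1-\sigma)^{-1}$. Differentiating \eqref{eq:Polar} gives (ii).

For $w=\phi\dO^p$, we have $w(x+\dO(x)h)=\dO(x)^p\phi(x+\dO(x)h)G(x,h)^p$, which gives the regularity of $\Psi_p[\phi]$. For $x\in\partial\Omega$, the function $G(x,h)=1+\nu(x)\cdot h$ is that of a half-space, so $\Psi_p[\phi](x)=a(p)\phi(x)$. The last claim in (i) follows from $a(\beta)=0$ and $\beta-2s=-1$.
\end{proof}

\section{H\"older regularity up to the boundary}\label{sec:Hoelder}
The non-optimal exponent $p_0$ suffices for compactness. The exponent $\beta$ will come out of the blow-up argument.

\begin{Proposition}\label{Prop:Local}
Let $z\in\partial D$, $0\le q<2s+\lambda$ and $r>0$, with $r\le1$ if $D=\Omega$. Let $w\in C(\overline D)$ vanish on $\partial D$ and satisfy
\[
|w(y)|\le M(1+|y-z|/r)^q\quad\text{in }D,\qquad|\cL w|\le Mr^{-\beta}/d_D\quad\text{in }D\cap B_{5r}(z).
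\]
Then $|w|+d_D|\nabla w|\le cM(d_D/r)^{p_0}$ in $D\cap B_r(z)$, and $[w]_{C^{p_0}(B_r(z))}\le cMr^{-p_0}$.
\end{Proposition}

\begin{proof}
Let $z=0$ and $M=1$. By Lemma \ref{Lem:Interior}, $w\in C^1(D\cap B_{3r})$. Choose smooth functions with $\ind_{B_{4r}}\le\chi\le\ind_{B_{5r}}$, $\ind_{B_{3r}^c}\le\zeta\le\ind_{B_{2r}^c}$ and $|\nabla^j\zeta|\le cr^{-j}$. In $D\cap B_{3r}$, we have
\[
|\cL(\chi w)|\le cr^{-2s}(d_D/r)^{-1},\qquad|\cL\zeta|\le cr^{-2s}(d_D/r)^{1-2s}.
\]
The first bound follows from \eqref{eq:Tail}. For the second, use the bound on $\nabla^2\zeta$ in $B_{\kappa d_D(x)}(x)$ and the bound on $\nabla\zeta$ outside this ball.

Let $\Phi=N((\delta/r)^{p_0}+\zeta)$. Since $p_0-2s<-1$, Proposition \ref{Prop:Barrier} (or $a(p_0)>0$, if $D=\R^d_+$) gives $\epsilon_0>0$, independent of $r$ and of $N\ge1$, such that
\[
\cL\Phi>|\cL(\chi w)|\qquad\text{in }U:=B_{3r}\cap\{0<d_D<\epsilon_0r\}.
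\]
Fix $N$ so large that $\Phi\ge|\chi w|$ in $\overline D\setminus U$. For $\epsilon>0$, the function $\varphi=(\pm\chi w-\Phi-\epsilon)_+$ is Lipschitz with compact support in $U$. Thus
\[
0\le\cE(\varphi,\varphi)\le\cE(\pm\chi w-\Phi,\varphi)=\int\varphi\,\cL(\pm\chi w-\Phi),
\]
which forces $\varphi=0$. Hence $|w|\le c(d_D/r)^{p_0}$ in $B_{2r}$.

For $x\in D\cap B_r$ and $\rho=d_D(x)$, it follows that
\[
|w(y)|\le c(\rho/r)^{p_0}(1+|y-x|/\rho)^{\max\{q,p_0\}}\qquad(y\in D).
\]
Lemma \ref{Lem:Interior} gives the gradient bound, and the H\"older bound follows as in \eqref{eq:Elementary}.
\end{proof}

\begin{Proposition}\label{Prop:Global}
Let $u\in H^s_0(\Omega)$ be a weak solution to $\cL u=f$ with $|f|\le1/\dO$. Then $|u|\le c\,\dO^{p_0}$ and $u\in C(\overline\Omega)\cap C^1(\Omega)$.
\end{Proposition}

\begin{proof}
By \eqref{eq:Hs0} and \eqref{eq:Barrier}, $\delta^{p_0}\in H^s_0(\Omega)$ and $\dO^s\cL\delta^{p_0}\in L^2(\Omega)$. By density, $\cE(\delta^{p_0},\varphi)=\int\varphi\,\cL\delta^{p_0}$ for all $\varphi\in H^s_0(\Omega)$. Choose $\rho>0$ such that $\cL\delta^{p_0}\ge1/\dO$ in $\Omega_\rho$.

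The function $w=\pm u-\delta^{p_0}$ satisfies $\cE(w,\varphi)\le c\int\varphi$ for $0\le\varphi\in H^s_0(\Omega)$. We test with $(w-h)_+$ and use the embedding $H^s_0(\Omega)\subset L^n(\Omega)$ for some $n>2$. This gives
\[
|\{w>h'\}|\le c(h'-h)^{-n}|\{w>h\}|^{n-1}\qquad(h'>h\ge0).
\]
By Stampacchia's lemma \cite[Lem.~4.1]{Sta65}, $w\le c$. So there is a constant $N\ge1$ such that $\varphi=(\pm u-N\delta^{p_0})_+$ vanishes outside $\Omega_\rho$. Testing with $\varphi$ gives $\cE(\varphi,\varphi)\le0$, that is, $|u|\le N\delta^{p_0}$. Interior regularity follows from Lemma \ref{Lem:Interior}.
\end{proof}

\section{Liouville type result in half-space}\label{sec:Liouville}

\begin{Proposition}\label{Prop:Liouville}
Let $q$ be subcritical and $k=\lfloor q-\beta\rfloor$. Let $u\in C(\overline{\R^d_+})$ vanish on $\partial\R^d_+$ and satisfy
\[
|u(x)|\le C(1+|x|)^q,\qquad\cL_0u=Q\quad\text{in }\R^d_+
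\]
for some $Q\in\cP_{k-1}$. Then $u=x_d^\beta P$ with $P\in\cP_k$.
\end{Proposition}

\begin{proof}
\emph{Step 1:} Let $\cT P=\cL_0(x_d^\beta P)$ for $P\in\cP_k$. Substituting $y=x+x_dh$ and expanding $(x'+x_dh')^\mu$, we find
\[
\cT(x'^\mu x_d^j)=a(\beta+j)x'^\mu x_d^{j-1}+\sum_{0\ne\iota\le\mu}c_{\mu,\iota,j}\,x'^{\mu-\iota}x_d^{j+|\iota|-1}.
\]
Recall that $a(\beta)=0$ and that $a(\beta+j)\ne0$ for $1\le j\le k$. By induction on the degree in $x'$, every element of $\cP_{k-1}$ is the image under $\cT$ of a polynomial in $\cP_k$ whose degree in $x'$ is no larger. This has two consequences. First, we may assume $Q=0$. Second, for $|\mu|\le k$ there is $P_\mu\in\cP_k$ with $\cT P_\mu=0$ such that $P_\mu-x'^\mu$ has degree less than $|\mu|$ in $x'$.

\emph{Step 2:} Proposition \ref{Prop:Local} gives $[u]_{C^{p_0}(B_R)}\le cR^{q-p_0}$ for $R\ge1$. So for $h\in\R^{d-1}\times\{0\}$, the difference $u(\cdot+h)-u$ is a solution with growth exponent $q-p_0$. We iterate this. By the same estimate, a solution with growth exponent below $p_0$ vanishes. Hence all tangential differences of $u$ of some fixed order vanish, and
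\[
u(x)=\sum_{|\mu|\le n}x'^\mu U_\mu(x_d)
\]
for some $n$.

\emph{Step 3:} Let $|\mu|=n$. The tangential difference of $u$ of multi-order $\mu$ and step $R$ equals $\mu!R^nU_\mu(x_d)$. Taking $R=1$, Lemma \ref{Lem:OneD} below shows that $U_\mu=c_\mu x_d^\beta$. Evaluating the difference with step $R$ at $Re_d$ gives $|c_\mu|R^{n+\beta}\le cR^q$ for $R\ge1$. So $c_\mu=0$ if $n>k$. If $n\le k$, we subtract $\sum_{|\mu|=n}c_\mu x_d^\beta P_\mu$ from $u$. In both cases the degree in $x'$ drops, and we conclude by induction.
\end{proof}

The remaining one-dimensional statement is an instance of the principle from \cite{DRVW25}. We write $\hat w(p)=\int_\R e^{-p\tau}w(\tau)\intd\tau$.

\begin{Lemma}\label{Lem:OneD}
Let $u$ be as in Proposition \ref{Prop:Liouville} with $Q=0$, and assume that $u$ depends only on $x_d$. Then $u$ is a multiple of $x_d^\beta$.
\end{Lemma}

\begin{proof}
Write $u(x)=w(\log x_d)$. By Proposition \ref{Prop:Local}, $|w(\tau)|\le c(e^{p_0\tau}+e^{q\tau})$. The equation is invariant under dilations, so we may mollify in $\tau$. Thus we can assume that all derivatives of $w$ satisfy such a bound and that $\cA w=0$ pointwise.

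Using a smooth cutoff, write $w=w_1+w_2$ with $w_1$ supported in $(-\infty,1]$ and $w_2$ in $[0,\infty)$. Set $g=\cA w_2=-\cA w_1$. By \eqref{eq:JMoments}, $g$ and its derivatives are $O(e^{\xi\tau})$ on $\R$ for every $\xi\in[0,p_0]\cup[q,2s+\lambda)$. Hence $\hat g$ is holomorphic in $\{0<\re p<2s+\lambda\}$ and decays rapidly as $|\im p|\to\infty$.

Fix $p_1\in(\beta/2,p_0)$ and a subcritical $p_2>q$. By \eqref{eq:OperatorA}, $\hat g=-a\hat w_1$ on $\{\re p=p_1\}$ and $\hat g=a\hat w_2$ on $\{\re p=p_2\}$. Fourier inversion, Proposition \ref{Prop:Symbol}(i) and the residue theorem give
\[
w(\tau)=\frac1{2\pi i}\Big(\int_{\re p=p_2}-\int_{\re p=p_1}\Big)e^{p\tau}\frac{\hat g(p)}{a(p)}\intd p=\frac{\hat g(\beta)}{a'(\beta)}e^{\beta\tau}.\qedhere
\]
\end{proof}

\section{Higher boundary regularity}\label{sec:Higher}

\subsection{Expansion at boundary points}
We treat three settings at once. Each fixes a class of right-hand sides, a degree $k$, a rate $\psi$ and exponents $\alpha,\gamma$.
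\begin{enumerate}
\item[(A)] The setting of Theorem \ref{Thm:Dini} with $F=1$. Here $\lambda=0$, $k=0$, $\psi=\omega$, $\alpha=\alpha_0$ and $\gamma=0$.
\item[(B)] $\omega(t)=t$, $\lambda=1/2$ and $|f|\le1$. Here $k=1$, $\psi(t)=t$ and $\gamma=\beta/2$. By Proposition \ref{Prop:Symbol}, we can fix $\alpha\in(1,3/2)$ such that $\beta+\alpha$ is subcritical.
\item[(C)] The setting of Theorem \ref{Thm:Smooth}(i) with $\|f\|_{C^{\alpha-1}(\overline\Omega)}\le1$. Here $\omega(t)=t$, $\lambda=\alpha$, $k=\lfloor\alpha\rfloor$, $\psi(t)=t^\alpha$ and $\gamma=0$. We choose $\delta=\dO$ near $\partial\Omega$.
\end{enumerate}
In each case, $k<\alpha<k+1$, the exponent $q:=\beta+\alpha$ is subcritical, and $\psi(t)/t^\alpha$ is non-increasing. Moreover,
\begin{equation}\label{eq:Summable}
\lim_{\epsilon\to0}\ \sup_{r>0}\sum_{i\ge0,\ 2^ir\le\epsilon}\psi(2^ir)(2^ir)^{(\gamma-1)k}=0 .
\end{equation}

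Set $\|P\|_{z,r}=\|P\|_{L^\infty(B_{r^\gamma}(z))}$. There is $r_0\in(0,1]$ with the following property. For all $f$ as above, $z\in\partial\Omega$ and $P\in\cP_k$, there is $Q\in\cP_{k-1}$ such that
\begin{equation}\label{eq:Consistency}
|f-\cL(P\delta^\beta)-Q|\le c(1+\|P\|_{z,r})\frac{\psi(r)}{\dO}\qquad\text{in }\Omega\cap B_r(z),\text{ for all }r\le r_0 .
\end{equation}
In (A), this is \eqref{eq:Barrier}. In (B), it follows from \eqref{eq:Product}--\eqref{eq:Drift} with $Q=-a(2s)\nabla P\cdot\nu(z)$. In (C), we use Lemma \ref{Lem:SmoothStructure}(i) and let $Q$ be the Taylor polynomial of $f-\cL(P\delta^\beta)$ at $z$.

\begin{Proposition}\label{Prop:Expansion}
In each of the settings (A), (B), (C), let $u$ be the weak solution to $\cL u=f$. For all $z\in\partial\Omega$ and $r\in(0,r_0]$, there is $P\in\cP_k$ with $\|P\|_{z,r}\le c$ and
\[
|u-P\delta^\beta|(y)\le c\,r^\beta\psi(r)(1+|y-z|/r)^q\qquad(y\in\Omega).
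\]
In setting (B), moreover, $|\nabla P|\le c\log(2/r)$.
\end{Proposition}

\begin{proof}
\emph{Step 1:} For $t>0$, let $P_t=P_{u,z,t}\in\cP_k$ minimize $\|u-P\delta^\beta\|_{L^2(B_t(z))}$. Define
\[
\Theta(r)=\sup_{f,z}\ \sup_{t\ge r}\frac{\|u-P_t\delta^\beta\|_{L^\infty(B_t(z))}}{t^\beta\psi(t)} .
\]
For $t\ge\diam\Omega$, the polynomial $P_t$ does not depend on $t$. For $t\le\diam\Omega$, the set $\Omega\cap B_t(z)$ contains a ball of radius $ct$ on which $\delta\ge ct$. Together with Proposition \ref{Prop:Global}, this shows that $P_{\diam\Omega}$ has bounded coefficients and that the non-increasing function $\Theta$ is finite. It also shows that $\|P_t-P_{2t}\|_{L^\infty(B_t(z))}\le c\,\Theta(t)\psi(t)$, and hence
\begin{equation}\label{eq:Increment}
\|P_t-P_{2t}\|_{L^\infty(B_T(z))}\le c\,\Theta(t)\psi(t)(1+T/t)^k\qquad(t,T>0).
\end{equation}
Since $\psi(2^ir)\le2^{i\alpha}\psi(r)$ and $\alpha>k$, summation gives
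\[
\|P_r-P_{2^nr}\|_{L^\infty(B_{2^nr}(z))}\le c\,2^{n\alpha}\Theta(r)\psi(r).
\]
Therefore
\begin{equation}\label{eq:Growth}
|u-P_r\delta^\beta|(y)\le c\,\Theta(r)r^\beta\psi(r)(1+|y-z|/r)^q .
\end{equation}
Taking $T=r^\gamma$ in \eqref{eq:Increment} and summing over $t=2^ir\le\diam\Omega$, $i\ge0$, we also get
\begin{equation}\label{eq:PBound}
\|P_r\|_{z,r}\le c+c\sum_t\Theta(t)\psi(t)t^{(\gamma-1)k}.
\end{equation}
In (B), \eqref{eq:Increment} gives $|\nabla P_t-\nabla P_{2t}|\le c\,\Theta(t)$. So all claims follow once we know that $\Theta$ is bounded.

\emph{Step 2:} Suppose that $\Theta(r)\to\infty$ as $r\to0$. Then there are right-hand sides $f_j$ with solutions $u_j$, points $z_j$ and radii $r_j\to0$ for which the quotient in the definition of $\Theta$, taken at $t=r_j$, is at least $\Theta(r_j)/2$. Write $P_j=P_{u_j,z_j,r_j}$. Splitting the sum in \eqref{eq:PBound} at $t=\epsilon$ and using \eqref{eq:Summable}, we see that
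\begin{equation}\label{eq:PSmall}
\|P_j\|_{z_j,r_j}=o(\Theta(r_j)).
\end{equation}
For each $j$, choose coordinates with $z_j=0$ and $\nu(z_j)=e_d$, and set
\[
v_j(x)=\frac{(u_j-P_j\delta^\beta)(r_jx)}{\Theta(r_j)r_j^\beta\psi(r_j)},\qquad\delta_j(x)=\frac{\delta(r_jx)}{r_j},\qquad\cB^j(x,y)=\cB(r_jx,r_jy).
\]
By \eqref{eq:Flat}, $\delta_j\to(x_d)_+$ locally uniformly. By \eqref{eq:Growth} and the choice of $P_j$,
\begin{equation}\label{eq:vj}
|v_j|\le c(1+|x|)^q,\qquad\|v_j\|_{L^\infty(B_1)}\ge\tfrac12,\qquad\int_{B_1}v_j\delta_j^\beta P=0\quad(P\in\cP_k).
\end{equation}
Let $\cL^j$ be the operator defined by $\cB^j$. By \eqref{eq:Consistency} and \eqref{eq:PSmall}, we have $\cL^jv_j=Q_j+g_j$ in $r_j^{-1}\Omega$, where $Q_j\in\cP_{k-1}$ and $\delta_jg_j\to0$ uniformly on bounded sets.

Lemma \ref{Lem:Interior}, applied at $r_je_d$, shows that $(Q_j)$ is bounded. Proposition \ref{Prop:Local}, applied with $r=Rr_j$, then shows that $(v_j)$ is bounded in $C^{p_0}(B_R)$ for every $R$ and large $j$. Along a subsequence, $Q_j\to Q$ and $v_j\to v_\infty$ locally uniformly. The limit $v_\infty$ is continuous and vanishes outside $\R^d_+$.

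\emph{Step 3:} We claim that $\cL_0v_\infty=Q$. Fix $x\in\R^d_+$ and let $\bar z_j$ be a boundary point nearest to $r_jx$. Then $\nu(\bar z_j)\to e_d$ and $\dO(r_jx)/r_j\to x_d$. By the invariance of $\cB_0$,
\[
\cB_{\bar z_j}(r_jx,r_jy)=\cB_0\big(e_d,e_d+M_j(y-x)\big)
\]
with matrices $M_j\to x_d^{-1}I$. As a function of $y$, this converges to $\cB_0(x,\cdot)$ in $L^1_{loc}$. By \eqref{eq:Close}, also $\cB^j(x,\cdot)\to\cB_0(x,\cdot)$ in $L^1_{loc}$.

Now write \eqref{eq:Distributional} for $v_j$, $\cL^j$ and $\varphi\in C_c^\infty(\R^d_+)$, with a fixed small $\eta$. By \eqref{eq:Tail} and \eqref{eq:vj}, the inner integrals are uniformly bounded and have uniformly small tails. Hence they converge for each $x$ in the support of $\varphi$, and the claim follows by dominated convergence.

By Proposition \ref{Prop:Liouville}, $v_\infty=(x_d)_+^\beta P$ with $P\in\cP_k$. The orthogonality in \eqref{eq:vj} gives $P=0$, which contradicts $\|v_\infty\|_{L^\infty(B_1)}\ge1/2$.
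\end{proof}

\subsection{Proof of the regularity estimates}
Let $x\in\Omega$ with $\rho=\dO(x)\le r_0/2$, and let $z$ be a nearest boundary point. Take $P$ from Proposition \ref{Prop:Expansion} with $r=2\rho$, take $Q$ from \eqref{eq:Consistency}, and set $w=u-P\delta^\beta$. Lemma \ref{Lem:Interior} gives
\begin{equation}\label{eq:Remainder}
|w(x)|+\rho|\nabla w(x)|+\rho^{2s}\|Q\|_{L^\infty(B_\rho(x))}\le c\rho^\beta\psi(\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Dini}, and of the estimates in Theorem \ref{Thm:LogLip} for $d\ge2$]
After normalizing $f$, we are in setting (A) or, by Lemma \ref{Lem:Examples}, in setting (B). We have
\[
v=(P+w/\delta^\beta)(\delta/\dO)^\beta .
\]
Where $\dO$ is differentiable, $\nabla\dO(x)=\nu(z)$, so \eqref{eq:Delta} gives $|\nabla(\delta/\dO)(x)|\le c\,\omega(\rho)/\rho$. With \eqref{eq:Remainder}, we conclude that $|v|\le c$ and that, almost everywhere,
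\[
|\nabla v|\le c\,\frac{\omega(\dO)}{\dO}\quad\text{in (A)},\qquad|\nabla v|\le c\log\Big(2+\frac1{\dO}\Big)\quad\text{in (B)}.
\]
For $\dO>r_0/2$, these bounds follow from Proposition \ref{Prop:Global} and Lemma \ref{Lem:Interior}.

Since $\Omega$ is a bounded Lipschitz domain, any $x,y\in\Omega$ can be joined by a curve of length $l\le c|x-y|$ whose point at arc length $t$ has distance at least $c\min\{t,l-t\}$ from $\partial\Omega$. Integrating the local Lipschitz constant of $v$ along this curve gives the two moduli of continuity. Finally, $|u|+\dO|\nabla u|\le c\,\dO^\beta$, so $\|u\|_{C^\beta(\overline\Omega)}\le c$ by \eqref{eq:Elementary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Smooth}(i)]
The bounds on $\alpha_*$ are in Proposition \ref{Prop:Symbol}(iii). We work in setting (C), with $x,z,P,Q,w$ as above and $\rho$ small. The coefficients of $P$ are bounded, so $\cL w$ is bounded in $C^{\alpha-1}$ near $\partial\Omega$. Its Taylor polynomial at $z$ is $Q$, which is controlled by \eqref{eq:Remainder}.

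We rescale, setting $\tilde\Omega=(\Omega-z)/\rho$ and $\tilde w(y)=\rho^{-\beta-\alpha}w(z+\rho y)$. Let $N=4/(1-\sigma)$ and
\[
W_n=\{y\colon|y|<N^n,\ d_{\tilde\Omega}(y)>N^{-n}\}.
\]
By the above, $\|\cL_{\tilde\Omega,\sigma}\tilde w\|_{C^{\alpha-1}(W_{2k+3})}\le c$. Proposition \ref{Prop:Expansion} and Lemma \ref{Lem:Interior} give $\|\tilde w\|_{C^1(W_{2k+2})}\le c$. We claim that, for non-integer $\mu\in(0,\alpha-1]$ and $1\le n\le2k-1$,
\begin{equation}\label{eq:Bootstrap}
\|\tilde w\|_{C^{\mu+1}(W_n)}\le c\big(1+\|\tilde w\|_{C^\mu(W_{n+2})}\big).
\end{equation}

Let $\eta=\sigma N^{-n-1}/2$. As in \eqref{eq:Polar}, we have in $W_{n+1}$
\[
(\cL_{\tilde\Omega,\sigma}-L_\eta)\tilde w(y)=\frac12\sum_{i=1}^2\int_{S^{d-1}}\int_\eta^{\tilde T_i(y,\theta)}\frac{\tilde w(y)-\tilde w(y+t\theta)}{t^{1+2s}}\intd t\intd\theta ,
\]
where $\tilde T_i(y,\theta)=d_{\tilde\Omega}(y)T_i(z+\rho y,\theta)$ is smooth, uniformly in $\rho$. The points $y+t\theta$ lie in $W_{n+2}$, at a fixed distance from its boundary. The substitution $t=\eta+\tau(\tilde T_i-\eta)$, $\tau\in(0,1)$, shows that the $C^\mu(W_{n+1})$ norm of this expression is at most $c\|\tilde w\|_{C^\mu(W_{n+2})}$.

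Next, let $\zeta\in C_c^\infty(W_{n+2})$ be a cutoff function that equals $1$ on the $\eta$-neighborhood of $W_{n+1}$. In $W_{n+1}$,
\[
(-\Delta)^s(\zeta\tilde w)-L_\eta\tilde w=\int_{\{|h|>\eta\}}\frac{\zeta\tilde w-(\zeta\tilde w)(\cdot+h)}{|h|^{d+2s}}\intd h ,
\]
which obeys the same bound. Now \eqref{eq:FracLap} proves \eqref{eq:Bootstrap}.

Starting from $\mu=\alpha-k$ and applying \eqref{eq:Bootstrap} $k$ times, we get $\|\tilde w\|_{C^\alpha(W_1)}\le c$. Since $u/\dO^\beta=P+w/\dO^\beta$, scaling back yields
\[
\|u/\dO^\beta\|_{C^\alpha(B_{\dO(x)/2}(x))}\le c\qquad\text{for all $x\in\Omega$ close to }\partial\Omega .
\]
Two nearby points $x,y$ close to $\partial\Omega$ can be joined by a chain of such balls, with radii at most $c|x-y|$ and boundedly many in each dyadic range. Summing the oscillations of $\nabla^k(u/\dO^\beta)$ along the chain finishes the proof.
\end{proof}

\subsection{Dimension one}
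For $d=1$ and $\sigma=1$, condition \eqref{eq:Thin} fails for every $\lambda>0$, so we argue directly.

\begin{proof}[Proof of Theorem \ref{Thm:LogLip} for $d=1$]
\emph{Step 1:} Fix $p_1\in(\beta/2,p_0)$. We claim that, for some $\epsilon>0$, the function $1/a$ is meromorphic near $\{p_1\le\re p\le2s+\epsilon\}$, that $\beta$ is its only pole in this strip, and that $1/a=O(|\im p|^{-2s})$ at infinity.

For $\sigma<1$, this is Proposition \ref{Prop:Symbol}. For $\sigma=1$ and $r>1$, we have $J(r)=\frac12e^{-(s+1/2)r}(1+O(e^{-r}))$. So the part of \eqref{eq:Symbol} with $r>1$ is the sum of $e^{p-2s}/(2(p-2s))$ and a bounded holomorphic function on $\{0<\re p<2s+\frac12\}$. The part with $r<1$ is entire and satisfies the lower bound of Proposition \ref{Prop:Symbol}(i). Thus $a$ extends meromorphically, with a pole at $2s$. It has no zero with $\re p=2s$, because the last integral in \eqref{eq:ImPart} is continuous in $\xi$ and still positive at $\xi=s+\frac12$. This proves the claim.

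Since $2s>1$, the integral $\Gamma_\xi(\tau)=\frac1{2\pi i}\int_{\re p=\xi}e^{p\tau}a(p)^{-1}\intd p$ converges absolutely for $\xi\in[p_1,2s+\epsilon]\setminus\{\beta\}$. Shifting the contour gives
\[
\Gamma_{p_1}(\tau)=\Gamma_{2s}(\tau)-e^{\beta\tau}/a'(\beta),\qquad|\Gamma_{2s}(\tau)|=|\Gamma_{2s\pm\epsilon}(\tau)|\le ce^{2s\tau-\epsilon|\tau|}.
\]

\emph{Step 2:} By scaling and symmetry, we may take $\Omega=(0,8)$ and $|f|\le1$, and work near $0$. Let $U=\chi u$, where $\chi\in C_c^\infty([0,1))$ equals $1$ near $0$. The kernels of $\cL$ and $\cL_0$ agree on $(0,4)^2$. Hence, for $x<2$,
\[
\cL_0U(x)=\chi(x)f(x)+\pv\int(\chi(x)-\chi(y))u(y)\cK(x,y)\intd y+O(1).
\]
This is bounded, by Proposition \ref{Prop:Global} and Lemma \ref{Lem:Interior}. For $x\ge2$, we have $|\cL_0U(x)|\le cx^{-1-2s}$.

Thus $w(\tau)=U(e^\tau)$ vanishes for $\tau\ge0$, satisfies $|w|\le ce^{p_0\tau}$, and solves $\cA w=g$ with $|g|\le c\min\{e^{2s\tau},1\}$. Mollifying as in Lemma \ref{Lem:OneD}, we see that $a\hat w=\hat g$ on $\{\re p=p_1\}$. So $w=\Gamma_{p_1}*g$. With $b=-\hat g(\beta)/a'(\beta)$, Step 1 shows that $W=U-bx^\beta$ satisfies
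\[
|b|\le c,\qquad|W|\le c\min\{x^{2s},x^\beta\},\qquad|\cL_0W|\le c .
\]

\emph{Step 3:} It remains to show that $|W'(\rho)|\le c\rho^\beta$, since then $v$ and $v'$ are bounded near $0$. For $\sigma<1$, this is Lemma \ref{Lem:Interior} with $q=2s$. For $\sigma=1$ and $x\in B_{\rho/2}(\rho)$, we have
\[
\cL_0(W\ind_{(0,4\rho)})(x)=\cL_0W(x)+\frac12\int_{4\rho}^\infty\frac{W(y)}{(y-x)^{1+2s}}\intd y .
\]
The integral differs from its value at $x=\rho$ by at most $c\rho\int_{4\rho}^\infty y^{-2}\intd y\le c$. So Lemma \ref{Lem:Interior} applies to $W\ind_{(0,4\rho)}$, with a constant $Q$ and $M=c\rho^{2s}$.
\end{proof}

\section{Optimality}\label{sec:Optimal}
The first example adapts the classical function $x_1x_d\log|x|$, which has bounded Laplacian and unbounded second derivatives.

\begin{proof}[Proof of \eqref{eq:LogSharp}]
By Lemma \ref{Lem:Examples}, we may take $\omega(t)=t$ and $\lambda=1/2$. Assume $0\in\partial\Omega$ and $\nu(0)=e_d$. Let $\phi(x)=x_1\log|x|$ and $u=\phi\delta^\beta$. Then $u\in H^s_0(\Omega)\cap C^\infty(\Omega)$ by \eqref{eq:Hs0}. We show that the three terms in \eqref{eq:Product} are bounded.

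The first is bounded by \eqref{eq:Barrier}. For the second, \eqref{eq:Drift} and $e_1\cdot e_d=0$ give
\[
\nabla\phi(x)\cdot V(x)=\big(e_1\log|x|+O(1)\big)\cdot\big(a(2s)e_d+O(|x|^{\beta/2})\big)=O(1).
\]
For the third, we use that, with $t=|x-y|$,
\[
|\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)|\le c\,t\log(1+t/|x|).
\]
For $t\le|x|/2$, this follows from $|\nabla^2\phi(y)|\le c/|y|$. For $t>|x|/2$, replace $\phi(y)$ by $y_1\log(|y|/|x|)$, which does not change the left-hand side, and estimate each term separately. Since $|x|\ge\rho:=\dO(x)$, summing over the annuli $A_{2^j\rho}(x)$ bounds the third term by
\[
c\sum_{j\le0}2^{j(2-2s)}+c\sum_{j>0}j\,2^{-j/2}<\infty .
\]
So $u$ is a weak solution with bounded right-hand side. However, $v=\phi\,(\delta/\dO)^\beta$ satisfies $v(te_d)=0$ and $|v(te_d+te_1)|\ge c\,t|\log t|$ for small $t>0$.
\end{proof}

The second example is obtained by summing a formal series, as is customary for degenerate elliptic differential operators (see, e.g., \cite{Maz91}).

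\begin{proof}[Proof of Theorem \ref{Thm:Smooth}(ii)]
Let $a(p_*)=0$ with $\re p_*=\beta+\alpha_*$. Then $\im p_*\ne0$, because $a<0$ on $(\beta,\infty)$. Let $\pi$ be the nearest point projection onto $\partial\Omega$. A \emph{term of order $p$} is a function $w=\dO^pF(\pi,\log\dO)$, defined near $\partial\Omega$, where $F(z,\tau)$ is a polynomial in $\tau$ with coefficients in $C^\infty(\partial\Omega;\C)$.

We differentiate the identity in Lemma \ref{Lem:SmoothStructure}(i) with respect to $p$ and use Taylor's formula in the normal direction. For a term $w$ of order $p$ and every $N\in\N$, this gives
\[
\cL w=\dO^{p-2s}\big(a(p+\partial_\tau)F\big)(\pi,\log\dO)+\sum_{j=1}^Nw_j+\mathcal O(\dO^{\re p-2s+N}),
\]
where $w_j$ is a term of order $p-2s+j$ and $a(p+\partial_\tau)=\sum_ia^{(i)}(p)\partial_\tau^i/i!$. On polynomials in $\tau$, this operator is a power of $\partial_\tau$ composed with an invertible operator, since $a\not\equiv0$. So it is surjective. Starting from $u_0=\dO^{p_*}$, we can therefore choose terms $u_j$ of order $p_*+j$ inductively such that
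\[
\cL(u_0+\dots+u_N)=\mathcal O(\dO^{\re p_*-2s+N})\qquad\text{for all }N .
\]

Let $\chi\in C_c^\infty([0,1))$ equal $1$ near $0$. As in Borel's lemma, if $\epsilon_j$ decreases to $0$ fast enough, then $U=\sum_j\chi(\dO/\epsilon_j)u_j$ belongs to $C^\infty(\Omega)$ and
\[
U-(u_0+\dots+u_N)=\mathcal O(\dO^{\re p_*+N})\qquad\text{for all }N .
\]
If $\epsilon_0$ is small, $\cL U$ vanishes outside $\Omega_{\rho_0/2}$. By Lemma \ref{Lem:SmoothStructure}(ii), $\cL U$ is smooth in $\Omega$, and it tends to zero at $\partial\Omega$ together with all its derivatives. By \eqref{eq:Hs0}, $u=\re U$ is thus a weak solution with $f\in C^\infty(\overline\Omega)$.

For $z\in\partial\Omega$, the quotient $v=u/\dO^\beta$ satisfies
\[
t^{-\alpha_*}v(z+t\nu(z))=\cos(\im p_*\log t)+o(1)\qquad(t\searrow0).
\]
This expression is bounded and has no limit. If $v$ were $C^\alpha$ up to the boundary for some $\alpha>\alpha_*$, then by Taylor's formula it would either converge or be unbounded.
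\end{proof}

\appendix
\section{Auxiliary Lemmas}
Let $\Omega$ be a bounded $C^{1,\omega}$ domain. Given $z\in\partial\Omega$, we use coordinates with $z=0$ and $\nu(z)=e_d$, and write $\ell(y)=(y_d)_+$. Representing $\partial\Omega$ as a graph, we find for small $R$ and $\epsilon=c\,\omega(R)\le1$ that
\begin{equation}\label{eq:Cones}
\{y_d>\epsilon|y'|\}\cap B_{3R}\subset\Omega\cap B_{3R}\subset\{y_d>-\epsilon|y'|\}.
\end{equation}
Let $y\in B_R$. The second inclusion gives $\dO(y)\le(y_d+\epsilon|y'|)_+$, and the first gives $\dO(y)\ge(y_d-\epsilon|y'|)_+/\sqrt{1+\epsilon^2}$. Hence
\begin{equation}\label{eq:FineFlat}
|\dO(y)-\ell(y)|\le c\,\omega(R)|y'|+c\,\omega(R)^2R\qquad(y\in B_R).
\end{equation}

\begin{Lemma}\label{Lem:Distance}
There is $\delta\in C^\infty(\Omega)$ with $\delta\asymp\dO$ that satisfies \eqref{eq:Flat} and \eqref{eq:Delta}. If $\Omega$ is smooth, one can take $\delta=\dO$ near $\partial\Omega$.
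\end{Lemma}

\begin{proof}
The bound on $\dO-\ell_z$ in \eqref{eq:Flat} follows from \eqref{eq:FineFlat} for small $R$, and it is trivial otherwise. Take a Whitney cover of $\Omega$ by balls $B_{\rho_i/2}(x_i)$ of bounded overlap, where $\rho_i=\dO(x_i)$, and a subordinate partition of unity with $|\nabla^j\phi_i|\le c\rho_i^{-j}$. Let $z_i$ be a boundary point nearest to $x_i$, and set $\delta=\sum_i\phi_i\ell_{z_i}$. On the $i$-th ball, $\ell_{z_i}$ is affine and comparable to $\dO$. So $\delta$ is smooth and $\delta\asymp\dO$.

Let $x,\rho,z$ be as in \eqref{eq:Delta}. If the $i$-th ball meets $B_{\rho/2}(x)$, then $\rho_i\asymp\rho$ and $|z_i-z|\le c\rho$. Hence $|\ell_{z_i}-\ell_z|+\rho|\nabla(\ell_{z_i}-\ell_z)|\le c\rho\,\omega(\rho)$ on the intersection. As $\delta-\ell_z=\sum_i\phi_i(\ell_{z_i}-\ell_z)$, this proves \eqref{eq:Delta}. In particular, $|\delta-\dO|\le c\,\dO\,\omega(\dO)$, which completes the proof of \eqref{eq:Flat}. If $\Omega$ is smooth, then $\dO$ itself satisfies \eqref{eq:Delta} near $\partial\Omega$, and we glue it to $\delta$ with a cutoff function.
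\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Examples}]
The constant $1$ is a model kernel. So is $\cB_{\R^d_+,\sigma}$, with $\kappa=\sigma/2$, because $B_\sigma(e_d)$ and $\{y\colon|y-e_d|<\sigma y_d\}$ are convex sets containing $e_d$.

Let $x=\rho e_d$ have the nearest boundary point $z=0$. The left-hand side of \eqref{eq:Close} vanishes if $2R\le\kappa\rho$, and \eqref{eq:Thin} is then trivial. So we assume $\rho\le cR$, which implies $A_R(x)\subset B_{cR}$. For $\lambda=0$, we may also assume that $R$ is small.

\emph{Step 1: The regional and the visibility kernel.} We apply \eqref{eq:Cones} at scale $cR$. The inner cone is convex and contains $x$. So on $A_R(x)$, both kernels agree with $\ind_{\R^d_+}(y)$ outside the set $\{|y_d|\le c\,\omega(R)|y'|\}$. This gives \eqref{eq:Close} with $\lambda=0$.

\emph{Step 2: The kernel $\cB_{\Omega,\sigma}$.} Here $|\cB-\cB_z|(x,\cdot)=\frac12\ind_{E\triangle E_0}$, where
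\[
E=\{y\colon|y-x|<\sigma\dO(y)\},\qquad E_0=\{y\colon|y-x|<\sigma\ell(y)\}.
\]
Write $y=x+t\theta$ with $\theta\in S^{d-1}$. On $(E\triangle E_0)\cap A_R(x)$, we have
\begin{equation}\label{eq:SymDiff}
|t-\sigma\ell(y)|\le|\dO(y)-\ell(y)|\le cR\,\omega(R).
\end{equation}
If $\sigma<1$ or $\theta_d\le0$, the slope of $t\mapsto t-\sigma\ell(x+t\theta)$ is bounded below by a positive constant. So these directions contribute at most $cR^d\omega(R)$ to \eqref{eq:Close}. If $\sigma<1$, then moreover both kernels vanish for $t\ge\rho/(1-\sigma)$. This proves (ii).

\emph{Step 3: The case $\sigma=1$, $\theta_d>0$.} If $d=1$, then $\dO=\ell$ near $0$, and there is nothing to prove. Let $d\ge2$, $h=|\theta-e_d|$ and $h_0=(2\rho/t)^{1/2}$. Then
\begin{equation}\label{eq:Angle}
t-\ell(y)=\tfrac t2(h^2-h_0^2),\qquad|y'|\le th .
\end{equation}
By \eqref{eq:SymDiff} and \eqref{eq:FineFlat}, $|h^2-h_0^2|\le c\,\omega(R)h+c\,\omega(R)^2$. Hence $|h-h_0|\le c\,\omega(R)$. For fixed $t$ and any $\eta>0$, the set of $\theta$ with $\theta_d>0$ and $|h-h_0|\le\eta$ has measure at most $c\eta$. This completes the proof of (i).

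\emph{Step 4: The case $\sigma=1$, $d\ge2$, $\omega(t)=t$.} Now $\Omega$ has interior and exterior tangent balls of a fixed radius $r_1$. For $y\in E$, we have $t+r_1<|y+r_1e_d|$. Squaring gives $t\,r_1h^2<\rho(\rho+2r_1+2t)$. Since $\Omega$ is bounded, and since $h<h_0$ on $E_0$, we get
\begin{equation}\label{eq:Narrow}
h^2\le c\rho/t\qquad\text{on }E\cup E_0 .
\end{equation}
Thus $|(E\cup E_0)\cap A_R(x)|\le cR^d(\rho/R)^{1/2}$. This proves \eqref{eq:Thin}, and it proves \eqref{eq:Close} unless $R$ is small.

Let $R$ be small. By \eqref{eq:Narrow}, directions with $\theta_d\le0$ occur only if $R\le c\rho$, so they are covered by Step 2. For $\theta_d>0$, the two tangent balls give $|\dO(y)-\ell(y)|\le c|y'|^2$. By \eqref{eq:SymDiff} and \eqref{eq:Angle}, $|h^2-h_0^2|\le cRh^2$ on $(E\triangle E_0)\cap A_R(x)$. With \eqref{eq:Narrow}, we obtain
\[
|h-h_0|\le cRh\le cR(\rho/R)^{1/2}.
\]
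As in Step 3, this gives \eqref{eq:Close} with $\lambda=1/2$.
\end{proof}

\end{document}
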